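\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{axkatz}{Theorem (Ax--Katz)}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pH}{{}^{\mathrm p}\mathcal{H}}

\title[Visibility and divisibility from Artin vanishing]
{Frobenius eigenvalues without cancellation: Visibility and divisibility from Artin vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Wan and Zhang on the visibility and the divisibility of Frobenius eigenvalues in rigid cohomology. Both follow from one inequality, which bounds the multiplicity of each eigenvalue in each cohomological degree by an explicit expression in zeta functions. The inequality is proved by eliminating one variable at a time with Artin's vanishing theorem. The same proof applies to $\ell$-adic cohomology, for which Wan and Zhang left visibility open.
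\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wan and Zhang \cite{WZ1} used Dwork's $p$-adic complexes to control those Frobenius eigenvalues of a variety over $\Fq$ that cancel in its zeta function. This paper obtains their results from the formal properties of perverse sheaves and the classical Ax--Katz theorem.

\subsection{Visibility}
Throughout, $\HH^i_c(X)$ stands for either $\HH^i_{\mathrm{rig},c}(X)$ or $\HH^i_c(X_{\overline{\mathbf F}_q},\overline{\mathbf Q}_\ell)$, where $\ell\nmid q$. In both theories \cite{ELS,SGA} we have
\begin{equation}\label{eq:trace}
\zeta_X(t)=\prod_i\det\bigl(1-t\,\mathrm{Frob}_q\mid \HH^i_c(X)\bigr)^{(-1)^{i+1}}.
\end{equation}
An eigenvalue that occurs in both even and odd degrees may disappear from this product. The first theorem finds it again in the zeta function of a related variety.

Write $[n]=\{1,\dots,n\}$. Let $f_1,\dots,f_r\in\Fq[x_1,\dots,x_n]$. For $J\subset[r]$, define subvarieties of $\A^n$ by
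\[
Z_J=\{f_s=0\text{ for all }s\in J\},\qquad
U_J=\{f_s\neq0\text{ for all }s\in J\}.
\]
Put $Z_J^*=Z_J\cap\Gm^n$ and $Z=Z_{[r]}$. We assume that $Z$ is nonempty, and set $c=n-\dim Z$.

\begin{theorem}[Visibility]\label{thm:vis}
Every Frobenius eigenvalue of $\HH^\bullet_c(Z)$ has the form $q^m\gamma$, where $m\geq0$ is an integer and $\gamma$ is a reciprocal zero or pole of $\zeta_{Z_J^*}(t)$ for some $J\subset[r]$.
\end{theorem}

\subsection{Divisibility}
We call a number \emph{divisible by $q^m$} if it is $q^m$ times an algebraic integer. For the eigenvalues that survive in \eqref{eq:trace}, there is the following result \cite{Ax,Katz}.

\begin{axkatz}
Let $X\subset\A^N$ be defined by polynomials whose degrees are at most $d$ and have sum at most $D$, where $d\geq1$. Then the reciprocal zeros and poles of $\zeta_X(t)$ are divisible by $q^{\max\{0,\lceil (N-D)/d\rceil\}}$.
\end{axkatz}

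Suppose that $\deg f_s=d_s$ and $d_1\geq\dots\geq d_r\geq1$. Put $d_s^*=d_s$ for $s\leq c$. For $s>c$, put $d_s^*=1$ if $d_s=d_1$, and $d_s^*=0$ otherwise. With the abbreviation $\lceil x\rceil_+=\max\{0,\lceil x\rceil\}$, define
\[
\nu_j(N)=j+\Bigl\lceil\frac{N-j-\sum_{s}d_s^*}{d_1}\Bigr\rceil_+,\qquad
\epsilon_m(N)=\Bigl\lceil\frac{N-\sum_{s\leq r-m}d_s-\sum_{s>r-m}d_s^*}{d_1}\Bigr\rceil_+.
\]

\begin{theorem}[Divisibility beyond and before the middle degree]\label{thm:div}
Let $0\leq j\leq\dim Z$ and $0\leq m\leq r-c$.
\begin{enumerate}
\item The Frobenius eigenvalues of $\HH_c^{\dim Z+j}(Z)$ and $\HH_c^{\dim Z+j+1}(\A^n\setminus Z)$ are divisible by $q^{\nu_j(n)}$.
\item The Frobenius eigenvalues of $\HH_c^{n-r+m}(Z)$ and $\HH_c^{n-r+m+1}(\A^n\setminus Z)$ are divisible by $q^{\epsilon_m(n)}$.
\end{enumerate}
\end{theorem}

For $Z$ closed in $\PP^n$, let $\HH^i(Z)_{\mathrm{prim}}$ be the cokernel of $\HH^i(\PP^n)\to\HH^i(Z)$.

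\begin{theorem}[Projective divisibility]\label{thm:proj}
Let $Z\subset\PP^n$ be nonempty, of codimension $c$, and defined by forms of degrees $d_1\geq\dots\geq d_r\geq1$. Let $0\leq j\leq\dim Z$ and $0\leq m\leq r-c$.
\begin{enumerate}
\item The Frobenius eigenvalues of $\HH^{\dim Z+j}(Z)_{\mathrm{prim}}$ and $\HH_c^{\dim Z+j+1}(\PP^n\setminus Z)$ are divisible by $q^{\nu_j(n+1)}$.
\item The Frobenius eigenvalues of $\HH^{n-r+m}(Z)_{\mathrm{prim}}$ and $\HH_c^{n-r+m+1}(\PP^n\setminus Z)$ are divisible by $q^{\epsilon_m(n+1)}$.
\end{enumerate}
\end{theorem}

For rigid cohomology, Theorems \ref{thm:vis}, \ref{thm:div} and \ref{thm:proj} are the main results of \cite{WZ1}.

\subsection{An inequality for multiplicities}
Let $R$ be the group of formal sums $\sum m_\lambda[\lambda]$ with $m_\lambda\in\mathbf Z$. Here $\lambda$ runs through the nonzero elements of an algebraic closure of the coefficient field, and the support must lie in a finite union of sets $\{\gamma,q\gamma,q^2\gamma,\dots\}$. We order $R$ coefficient by coefficient. Let $L$ be the operator $[\lambda]\mapsto[q\lambda]$. Then $1-L$ is invertible on $R$, with inverse $1+L+L^2+\cdots$.

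Let $h^i(X)\in R$ be the formal sum of the Frobenius eigenvalues of $\HH^i_c(X)$, with multiplicities, and put $\chi(X)=\sum(-1)^ih^i(X)$. By \eqref{eq:trace}, $\chi(X)$ is the sum of the reciprocal poles of $\zeta_X$ minus the sum of its reciprocal zeros.

For $S\subset[n]$, let $A_S\subset\A^n$ be the subspace where $x_s=0$ for all $s\in S$. For a principal open subset $U\subset\A^n$ and $I\subset[n]$, define
\begin{equation}\label{eq:M}
M_I(U)=(L-1)^{-n}\sum_{S\subset[n]}(-1)^{|S|}L^{|S\setminus I|}\chi(U\cap A_S)\in R.
\end{equation}
This element depends only on zeta functions.

\begin{theorem}\label{thm:main}
We have $M_I(U)\geq0$ for all $I$ and $U$. Moreover, for arbitrary $f_1,\dots,f_r$ and every $i$,
\begin{equation}\label{eq:main}
h^i(Z)\ \leq\sum_{\substack{J\subset[r]\\ |J|\geq c}}\ \sum_{\substack{I\subset[n]\\ |I|=i-n+|J|}}L^{|I|}M_I(U_J).
\end{equation}
\end{theorem}

Visibility follows from \eqref{eq:main} by inclusion--exclusion. Divisibility follows by applying Ax--Katz to each term of \eqref{eq:M}.

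\subsection{Earlier work}
Esnault and Katz \cite{EK} extended the Ax--Katz bound to the individual $\ell$-adic cohomology groups. Esnault and Wan \cite{EW} asked for a better bound beyond the middle degree. The $\ell$-adic question was answered by Rai and Shuddhodan \cite{RS}, and by Wan and Zhang \cite{WZ2}, who obtained the full bounds $\nu_j$ and $\epsilon_m$.

The proof in \cite{WZ1} uses the Baldassarri--Berthelot comparison theorems, nuclear operators, two splitting functions, and the slope estimates of Adolphson and Sperber. It also needs a recombination of the defining equations, a vanishing lemma for arithmetic $\mathscr D$-modules, and a Galois argument to pass from slopes to divisibility. The proof in \cite{WZ2} starts from the theorem of Esnault and Katz, and adds a Lefschetz theorem, a d\'evissage on the equations, and the same recombination. It concerns divisibility in $\ell$-adic cohomology and its Hodge analogue.

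Of these ingredients we keep only the general formalism of sheaves and $\mathscr D$-modules. The one arithmetic input is the Ax--Katz theorem, which we do not reprove. It says nothing about cancelled eigenvalues or individual degrees, and it is not used for Theorems \ref{thm:vis} and \ref{thm:main}.

Several ideas are borrowed. Formula \eqref{eq:M} is modelled on the expression for the Fredholm determinants of Dwork's operator in \cite{Wan} and \cite[\S6]{WZ1}, and division by $1-L$ is Dwork's operation $\delta^{-1}$ \cite{Dwork}. There, positivity comes from the entireness of a Fredholm determinant. Our contribution is to derive it, together with \eqref{eq:main}, from Artin vanishing. Treating separately the simple perverse sheaves that are constant along a fibration is a familiar device; see \cite[4.2.6]{BBD} and \cite{GL}. Reduction to complements of hypersurfaces is used in \cite{EK}.

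Section \ref{sec:perv} lists the facts about sheaves that we need. Section \ref{sec:lemmas} proves Theorem \ref{thm:main}. Sections \ref{sec:vis} and \ref{sec:div} deduce visibility and divisibility.

\subsection*{Notation and conventions}
Varieties are quasi-projective over $\Fq$. The coefficient field $\Lambda$ is $\overline{\mathbf Q}_\ell$ in the $\ell$-adic case and $W(\Fq)[\zeta_p][1/p]$ in the rigid case. Frobenius is the $\Lambda$-linear $q$-power Frobenius, which acts on $\Lambda(-1)$ by $q$.

\section{Perverse sheaves}\label{sec:perv}

In the $\ell$-adic case, a \emph{complex} on $X$ is an object of $D^b_c(X,\Lambda)$, and a \emph{local system} is a lisse sheaf. In the rigid case, these words mean an overholonomic complex of arithmetic $\mathscr D$-modules with Frobenius structure, and an overconvergent $F$-isocrystal. We write $f^*,f_*$ for the functors usually denoted $f^+,f_+$. Both theories have the following properties.

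\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item There are adjoint pairs $(f^*,f_*)$ and $(f_!,f^!)$, satisfying base change and the projection formula. A closed immersion $\iota$ with open complement $u$ gives an excision triangle $u_!u^*\to\mathrm{id}\to\iota_*\iota^*$.
\item There is a bounded t-structure, with cohomology functors $\pH^i$. The objects of its heart are called \emph{perverse}. If $f$ is smooth of relative dimension $m$, then $f^*[m]$ is t-exact and $f^!=f^*(m)[2m]$. In particular, $\Lambda_X[m]$ is perverse if $X$ is smooth of pure dimension $m$.
\item (Artin vanishing.) If $f$ is affine, then $f_!$ is left t-exact. If $f$ is an affine immersion, then $f_!$ is t-exact.
\item Perverse objects have finite length. The simple ones are exactly the intermediate extensions of $E[\dim V]$, where $E$ is an irreducible local system on a smooth connected locally closed subvariety $V$.
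\end{enumerate}

For the $\ell$-adic case, see \cite[\S\S4.1--4.3]{BBD}. For the rigid case, see \cite[\S\S1.1--1.4]{AC} and \cite[\S\S1.1, 1.5]{Abe18}; for (P4), see also \cite[1.5]{AC2} and \cite{HS}. Complexes with Frobenius structure need not admit cones. This does not affect us, since our triangles come from excision, truncation, or short exact sequences of perverse objects, and all of these respect Frobenius.

Let $\pi\colon X\times\A^1\to X$ be the projection. By (P1), $\pi_!\pi^*C=C(-1)[-2]$. We also need the following standard consequence of (P4):
\begin{equation}\label{eq:simple}
\text{if $C$ is a simple perverse object, then so is $\pi^*C[1]$.}
\end{equation}
Indeed, $\pi^*[1]$ commutes with intermediate extension, by base change and (P2). If $E$ is irreducible on $V$, then $\pi^*E$ is irreducible, because a subsystem of intermediate rank would restrict to one on $V\times\{0\}$.

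\begin{remark}[Comparison with rigid cohomology]
The compactly supported cohomology of the complex $\Lambda_X$ is isomorphic to $\HH^\bullet_{\mathrm{rig},c}(X)$ by \cite{AL}. We need the two to have the same Frobenius eigenvalues, but only for $X$ open or closed in an affine space. For the complement of a divisor in $\PP^N$, and hence for a principal open subset of $\A^N$, this is Abe's Frobenius-equivariant comparison \cite[3.14, 5.9]{Abe14}.

The other cases follow from that one. Suppose $Z\neq\A^n$, and put $O=\A^n\setminus Z$ and $g=\sum y_sf_s(x)$. The principal open set $V=\{g\neq0\}\subset\A^{n+r}$ is isomorphic to $\Gm\times\{g=1\}$, and $\{g=1\}$ is a Zariski locally trivial $\A^{r-1}$-bundle over $O$. In either theory, homotopy invariance, Poincar\'e duality and the K\"unneth formula \cite{Ber,Abe18} give
\[
\sum_i h^i(V)T^i=(T+LT^2)(LT^2)^{r-1}\sum_i h^i(O)T^i .
\]
This determines $h^\bullet(O)$. Finally, $h^i(Z)=h^{i+1}(O)$ for $i\leq2n-2$, and $h^i(Z)=0$ for larger $i$.
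\end{remark}

\section{Two lemmas and the inequality}\label{sec:lemmas}

Theorem \ref{thm:main} rests on two lemmas. The first eliminates a variable, and the second eliminates the equations.

\subsection*{A lemma on one variable}

\begin{construction}
Take the Grothendieck group of perverse objects on $\A^n$, let $L$ act by the twist $(-1)$, and invert $1-L$. Call the result $G_n$. A complex $K$ has the class $[K]=\sum(-1)^i[\pH^iK]$ in $G_n$.

Write $x\leq y$ if $y-x$ is a finite sum of elements $(1-L)^{-m}[F]$, with $F$ perverse and $m\geq0$. This relation is transitive, and is preserved by addition and by $L^{\pm1}$. An exact sequence $F'\to F\to F''$ of perverse objects gives $[F]\leq[F']+[F'']$. Taking eigenvalues defines a map $G_0\to R$ that respects $L$ and $\leq$.

For $n\geq1$, let $\pi\colon\A^n\to\A^{n-1}$ forget $x_n$, and let $\iota\colon\A^{n-1}\to\A^n$ be the section $x_n=0$. Define maps $a,b\colon G_n\to G_{n-1}$ by
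\[
a=\frac{\pi_!-\iota^*}{1-L},\qquad b=\frac{\pi_!-L\iota^*}{1-L}=\pi_!+La .
\]
\end{construction}

\begin{lemma}\label{lem:one}
Let $F$ be perverse on $\A^n$. Then $\pH^i\pi_!F=0$ for $i\neq0,1$, and
\[
[\pH^1\pi_!F]\leq La[F],\qquad[\pH^0\pi_!F]\leq b[F].
\]
In particular, $a$ and $b$ preserve $\leq$.
\end{lemma}

\begin{proof}
The vanishing for $i<0$ is (P3). It holds for $i>1$ because $\pi_![1]$ is left adjoint to the t-exact functor $\pi^![-1]$. Hence
\[
b[F]-[\pH^0\pi_!F]=La[F]-[\pH^1\pi_!F],
\]
and it suffices to prove the first inequality. In short exact sequences its left side is subadditive and its right side is additive. So we may assume that $F$ is simple.

\emph{First case: $\pH^1\pi_!F\neq0$.} Choose a simple quotient $C(-1)$ of this object. The nonzero map $\pi_!F\to C(-1)[-1]$ is adjoint to a nonzero map $F\to\pi^*C[1]$, which is an isomorphism by \eqref{eq:simple}. Therefore $\pi_!F=C(-1)[-1]$ and $\iota^*F=C[1]$. It follows that
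\[
a[F]=\frac{-L[C]+[C]}{1-L}=[C],
\]
and the inequality is an equality.

\emph{Second case: $\pH^1\pi_!F=0$.} Now $\pi_!F$ is perverse, and we must show that $a[F]\geq0$. Let $u$ be the inclusion of $\{x_n\neq0\}$. If $u^*F=0$, then $\pi_!F=\iota^*F$, so $a[F]=0$. Otherwise $u_!u^*F\to F$ is a nonzero map between perverse objects, by (P3), and is therefore surjective. By excision its kernel is $\iota_*\iota^*F[-1]$. Thus $E=\iota^*F[-1]$ is perverse, and
\[
a[F]=\frac{[\pi_!F]+[E]}{1-L}\geq0.\qedhere
\]
\end{proof}

For $I\subset[n]$, define $\Phi_I\colon G_n\to R$ by eliminating $x_n,\dots,x_1$ in turn and then taking eigenvalues. To eliminate $x_s$, we apply $a$ if $s\in I$ and $b$ if $s\notin I$. By the lemma, $\Phi_I$ preserves $\leq$.

\begin{corollary}\label{cor:many}
For every complex $K$ on $\A^n$, we have in $R$
\[
[\HH^i_c(\A^n,K)]\leq\sum_{I\subset[n]}L^{|I|}\,\Phi_I[\pH^{i-|I|}K].
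\]
\end{corollary}

\begin{proof}
This is clear for $n=0$. For $n\geq1$, the truncation triangles of $K$ and Lemma \ref{lem:one} give
\[
[\pH^k\pi_!K]\leq[\pH^0\pi_!\,\pH^kK]+[\pH^1\pi_!\,\pH^{k-1}K]
\leq b[\pH^kK]+La[\pH^{k-1}K].
\]
Substitute this into the inequality for the complex $\pi_!K$ on $\A^{n-1}$, which holds by induction.
\end{proof}

\subsection*{A lemma on the equations}
For $X$ locally closed in $\A^n$, we regard $\Lambda_X$ as a complex on $\A^n$ by extension by zero. If $X$ is smooth and affine of pure dimension $m$, then $\Lambda_X[m]$ is perverse, by (P2) and (P3). In particular, $P_U=\Lambda_U[n]$ is perverse for every principal open set $U$.

\begin{lemma}\label{lem:eq}
We have $\pH^{n-e}\Lambda_Z=0$ for $e<c$. For every $e$,
\[
[\pH^{n-e}\Lambda_Z]\leq\sum_{J\subset[r],\ |J|=e}[P_{U_J}].
\]
\end{lemma}

\begin{proof}
Stratify $Z$ by smooth connected affine varieties $X$. Each $\Lambda_X$ lies in perverse degree $\dim X\leq n-c$. The first assertion follows by excision.

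For the second, we show by induction on $r$ that for every principal open set $U$,
\[
[\pH^{n-e}\Lambda_{Z\cap U}]\leq\sum_{J\subset[r],\ |J|=e}[P_{U_J\cap U}].
\]
For $r=0$ this holds because $P_U$ is perverse. For $r\geq1$, put $Z'=Z_{[r-1]}$. Excision gives an exact sequence
\[
\pH^{n-e}\Lambda_{Z'\cap U}\longrightarrow\pH^{n-e}\Lambda_{Z\cap U}\longrightarrow\pH^{n-(e-1)}\Lambda_{Z'\cap U\cap U_{\{r\}}}.
\]
By induction, the terms of the sum with $r\notin J$ bound the object on the left, and those with $r\in J$ bound the object on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Expand $\Phi_I$ using the fractions that define $a$ and $b$. There is one term for each $S\subset[n]$. It applies $\iota^*$ to the variables in $S$ and $\pi_!$ to the others, and its coefficient is $(-1)^{|S|}L^{|S\setminus I|}(1-L)^{-n}$. By base change, this composite of functors sends $[\Lambda_U]$ to $\chi(U\cap A_S)$. Since $[P_U]=(-1)^n[\Lambda_U]$, we obtain
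\[
M_I(U)=\Phi_I[P_U]\geq0 .
\]
Now apply Corollary \ref{cor:many} to $K=\Lambda_Z$, and bound $[\pH^{i-|I|}\Lambda_Z]$ by Lemma \ref{lem:eq} with $e=n-i+|I|$. The result is \eqref{eq:main}.
\end{proof}

\section{Visibility}\label{sec:vis}

\begin{proof}[Proof of Theorem \ref{thm:vis}]
Let $U$ be a principal open set and let $s\notin I$. Subtract the formula \eqref{eq:M} for $I$ from the one for $I\cup\{s\}$. The terms with $s\notin S$ cancel, and the remaining terms give
\[
M_{I\cup\{s\}}(U)-M_I(U)=M_I(U\cap\{x_s=0\}),
\]
where the right side is formed in the $n-1$ variables other than $x_s$. It is nonnegative by Theorem \ref{thm:main}. Hence $M_I(U)\leq M_{[n]}(U)$ for all $I$.

By \eqref{eq:main}, every Frobenius eigenvalue of $\HH^\bullet_c(Z)$ therefore lies in the support of $L^jM_{[n]}(U_J)$ for some $j\geq0$ and some $J$. Inclusion--exclusion, first in the $x_s$ and then in the $f_s$, gives
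\[
M_{[n]}(U_J)=(L-1)^{-n}\chi(U_J\cap\Gm^n)=(L-1)^{-n}\sum_{J'\subset J}(-1)^{|J'|}\chi(Z_{J'}^*).
\]
The theorem follows, since $(L-1)^{-n}$ is a power series in $L$.
\end{proof}

\section{Divisibility}\label{sec:div}

Fix $d_1\geq\dots\geq d_r\geq1$. For the sake of the induction in Step 3, we assume only that $\deg f_s\leq d_s$, with $f_s=0$ allowed, and that $c\geq1$. For $1\leq e\leq r$ and $j\geq0$, put
\[
\mu_j(N;e)=j+\Bigl\lceil\frac{N-j-(d_1+\dots+d_e)}{d_1}\Bigr\rceil_+ .
\]
Call a number \emph{$(N,i)$-divisible} if it is divisible by $q^{\mu_j(N;e)}$ for some pair $(e,j)$ with
\begin{equation}\label{eq:pairs}
c\leq e\leq r,\qquad j\geq0,\qquad i=N-e+j.
\end{equation}

\subsection*{Step 1: Applying Ax--Katz}

\begin{lemma}\label{lem:div}
Every Frobenius eigenvalue of $\HH^i_c(Z)$ is $(n,i)$-divisible. If $i+1<2n$, then so is every Frobenius eigenvalue of $\HH^{i+1}_c(\A^n\setminus Z)$.
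\end{lemma}

\begin{proof}
Say that an element of $R$ is divisible by $q^m$ if every number in its support is. Such elements form a subgroup that is stable under $(L-1)^{-1}$.

Consider a term of \eqref{eq:main}, and put $e=|J|$ and $j=|I|$. This pair satisfies \eqref{eq:pairs} with $N=n$. Write $\kappa(N)=\mu_0(N;e)$, so that $\kappa(N)\leq\kappa(N+1)\leq\kappa(N)+1$. By the Ax--Katz theorem in the $n-|S|$ variables of $A_S$,
\[
\chi(U_J\cap A_S)=\sum_{J'\subset J}(-1)^{|J'|}\chi(Z_{J'}\cap A_S)
\]
is divisible by $q^{\kappa(n-|S|)}$. Moreover,
\[
|S\setminus I|+\kappa(n-|S|)\geq\kappa(n-|S\cap I|)\geq\kappa(n-j).
\]
By \eqref{eq:M}, $L^jM_I(U_J)$ is thus divisible by $q^{j+\kappa(n-j)}=q^{\mu_j(n;e)}$. This proves the first assertion. The second follows because $\HH^i_c(Z)\to\HH^{i+1}_c(\A^n\setminus Z)$ is surjective when $\HH_c^{i+1}(\A^n)=0$.
\end{proof}

\subsection*{Step 2: Comparing exponents}

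\begin{lemma}\label{lem:num}
Let $j_0\geq0$ and $0\leq m\leq r-c$. An $(N,N-c+j_0)$-divisible number is divisible by $q^{\nu_{j_0}(N)}$. An $(N,N-r+m)$-divisible number is divisible by $q^{\epsilon_m(N)}$.
\end{lemma}

\begin{proof}
In the first case put $e_0=c$. In the second put $e_0=r-m$ and $j_0=0$. In both cases $e_0\geq c$, and every pair \eqref{eq:pairs} satisfies $e\geq e_0$ and $j=j_0+e-e_0$. By the definition of $d_s^*$, we have $d_1-1-d_s\geq-d_s^*$ for $s>c$. Hence
\begin{align*}
j+\frac{N-j-\sum_{s\leq e}d_s}{d_1}
&=j_0+\frac{N-j_0-\sum_{s\leq e_0}d_s+\sum_{e_0<s\leq e}(d_1-1-d_s)}{d_1}\\
&\geq j_0+\frac{N-j_0-\sum_{s\leq e_0}d_s-\sum_{s>e_0}d_s^*}{d_1}.
\end{align*}
The integer $\mu_j(N;e)$ is at least the last expression, and it is also at least $j_0$. These two bounds give the assertions.
\end{proof}

Lemmas \ref{lem:div} and \ref{lem:num}, with $N=n$, prove Theorem \ref{thm:div}. The condition $i+1<2n$ holds there because $i\leq2\dim Z\leq2n-2$.

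\subsection*{Step 3: The projective case}
Now let $Z\subset\PP^n$ be defined by forms $f_s$ of degree $d_s$, some of which may be zero. Put $W=\PP^n\setminus Z$ and $c=n-\dim Z\geq1$, where $\dim\emptyset=-1$. The affine cone $\widehat Z$ has codimension $c$ in $\A^{n+1}$. Let $\widehat W$ be its complement.

\begin{lemma}\label{lem:cone}
For every hyperplane $H\subset\PP^n$ and every $k$,
\[
h^k(W)\leq h^{k+1}(\widehat W)+L\,h^{k-2}(W\cap H).
\]
\end{lemma}

\begin{proof}
Let $E\to W$ be the tautological line bundle. The complement of its zero section $z$ is $\widehat W$, so there is an exact sequence
\[
\HH^k_c(E)\xrightarrow{z^*}\HH^k_c(W)\longrightarrow\HH^{k+1}_c(\widehat W).
\]
Put $W'=W\setminus H$, so that $E|_{W'}\simeq W'\times\A^1$. The composite of $\HH^k_c(E|_{W'})\to\HH^k_c(E)$ with $z^*$ factors through the restriction
\[
\HH^k_c(W'\times\A^1)\longrightarrow\HH^k_c(W'\times\{0\}).
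\]
This restriction is zero by the K\"unneth formula, since $\HH^\bullet_c(\A^1)\to\HH^\bullet_c(\{0\})$ is zero. So the image of $z^*$ is a quotient of the cokernel of $\HH^k_c(E|_{W'})\to\HH^k_c(E)$. That cokernel embeds in $\HH^k_c(E|_{W\cap H})\simeq\HH^{k-2}_c(W\cap H)(-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
We claim that for $k\leq2\dim Z+1$, the Frobenius eigenvalues of $\HH^k_c(W)$ are $(n+1,k)$-divisible. We use induction on $\dim Z$. If $Z$ is empty, then $k<0$ and there is nothing to prove.

Otherwise, note that the claim may be checked over a finite extension of $\Fq$, since a number is an algebraic integer if one of its positive powers is. We may therefore choose a hyperplane $H$ that contains no component of $Z$. Then $Z\cap H$ has dimension $\dim Z-1$, and has the same codimension $c$ in $H\simeq\PP^{n-1}$.

Apply Lemma \ref{lem:cone}. Since $k+1<2(n+1)$, Lemma \ref{lem:div} for $\widehat Z$ shows that the eigenvalues of $\HH^{k+1}_c(\widehat W)$ are $(n+1,k)$-divisible. By induction, an eigenvalue $\lambda$ of $\HH^{k-2}_c(W\cap H)$ is $(n,k-2)$-divisible, say for the pair $(e,j)$. Since $\mu_j(n;e)+1=\mu_{j+1}(n+1;e)$, the number $q\lambda$ is $(n+1,k)$-divisible for the pair $(e,j+1)$. This proves the claim.

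Finally, $\HH^{k-1}(Z)_{\mathrm{prim}}$ embeds in $\HH^k_c(W)$ by excision. The theorem follows from the claim and Lemma \ref{lem:num} with $N=n+1$.
\end{proof}

\begin{remark}
In the version of \cite{WZ1} that we consulted, the projective case is deduced from an embedding of $\HH^i(Z)_{\mathrm{prim}}$ into $\HH^{i+1}_c(\widehat Z\setminus\{0\})$, induced by a boundary map. That map is not injective in general. It kills the multiples of the hyperplane class, and these fill $\HH^3(Z)_{\mathrm{prim}}$ when $Z$ is an abelian surface. The second term in Lemma \ref{lem:cone} accounts for such classes.
\end{remark}

\end{document}
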